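\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\tilde O}

\title{Set Medians and Probabilistic Smallest Enclosing Balls\\ in Optimal Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set median of a family of $n$-point sets in $\R^d$ minimizes the sum of the distances to the
furthest point of each set. Krivo\v{s}ija and Munteanu approximated it within $1+\eps$ in time
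$O(dn\eps^{-4}\log^2(1/\eps))$. We show that the randomized complexity of this problem is
$\Theta(dn\eps^{-3/2}+n\eps^{-2})$. We also settle its main application, the probabilistic smallest
enclosing ball of $n$ independent random points, which turns out to be strictly easier. Once the
probabilities have been tabulated, its complexity is
$\Theta(dn\eps^{-4/3}+d\eps^{-3/2}+n\eps^{-2})$. Both bounds are tight up to constant factors for
all $n$ and $d$. For the kernel version, probabilistic support vector data description, we lower the
exponent of $1/\eps$ from $8$ to the optimal value $2$.
\end{abstract}

\section{Introduction}
In the probabilistic smallest enclosing ball (pSEB) problem, each of $n$ independent random points
takes one of $z$ locations in $\R^d$ or is absent. We look for a center whose expected distance to
the furthest point is as small as possible. The problem is a basic model for shape fitting under
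uncertainty, and through kernel functions it also describes non-spherical shapes.

Krivo\v{s}ija and Munteanu \cite{KM19} gave the first approximation scheme for pSEB whose running
time is linear in the dimension. Their main theorem concerns the more general \emph{set median}
problem and gives a $(1+\eps)$-approximation in time $O(dn\eps^{-4}\log^2(1/\eps))$, regardless of
the number of sets. We ask for the best possible bound of this kind.

A natural guess is $dn\eps^{-2}$. About $\eps^{-2}$ sampled sets are necessary, stochastic
subgradient descent with averaging needs no more, and each set has $dn$ coordinates. The guess is
wrong. Many samples are needed only where the objective is almost affine. There, most furthest points
lie close to one line, and a few coordinates of each point reveal on which side they are. Exploiting
this gives the optimal bound for set medians. For pSEB, independence gives a further saving.

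\subsection{Related work}
\begin{description}
\item[Probabilistic smallest enclosing ball]
Munteanu, Sohler and Feldman \cite{MSF14} gave an approximation scheme for fixed dimension. The
algorithm of \cite{KM19} takes time $\tO(dnz\eps^{-3}+dn\eps^{-4})$, and its kernel version takes
$\tO(dnz\eps^{-3}+dn\eps^{-8})$. Gelten et al.\ \cite{GMMM26} recently obtained a scheme for $k$
centers in time $2^{\tO(k^4/\eps^6)}\tO(dnz)$. For one center in high dimensions, the best bound
they list is that of \cite{KM19}.

\item[Sampling for the geometric median]
For singleton sets, Cohen et al.\ \cite{CLMPS16} gave an $O(d\eps^{-2})$ time algorithm and a nearly
linear time algorithm. The latter uses that the objective has at most one direction of small
curvature, and searches along it. We use this idea too, although our objective is not smooth and we
find the direction differently. It is known that $\Omega(\eps^{-2})$ sampled points are necessary;
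see \cite{WY24} and the references there. Carmel et al.\ \cite{CKP26} showed that
$O(\eps^{-2}\log(1/\eps))$ uniform samples form a stable coreset. These sample bounds count whole
points, whereas we count coordinates.

\item[Sublinear and stochastic optimization]
Clarkson, Hazan and Woodruff \cite{CHW12} obtained sublinear algorithms for the deterministic
enclosing ball by estimating inner products from random coordinates. We use their estimator. We also
borrow median elimination from Even-Dar et al.\ \cite{EMM06}, the quartile search from Agarwal et
al.\ \cite{AFHKR13}, and multilevel Monte Carlo estimation from Giles \cite{Giles08} and Rhee and
Glynn \cite{RG15}.

\item[Kernel methods]
Support vector data description \cite{TD04} is the enclosing ball problem in a feature space. Its
probabilistic version (pSVDD) was introduced in \cite{KM19}. Our sparse approximation of centers is
a variant of Gilbert's greedy method \cite{Gilbert66}.
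\end{description}

\subsection{Contributions and outline}
\begin{itemize}
\item In Section~\ref{sec:median} we solve the set median problem in time
$O(dn\eps^{-3/2}+n\eps^{-2})$ (Theorem~\ref{thm:main}). Section~\ref{sec:lower} gives a matching
unconditional lower bound.
\item In Section~\ref{sec:pseb} we solve pSEB in time $O(dn\eps^{-4/3}+d\eps^{-3/2}+n\eps^{-2})$
after $O(nz)$ preprocessing of the probabilities (Theorem~\ref{thm:pseb}). No better bound
independent of $z$ is possible. For small $z$ we also obtain $\tO(dnz+d/\eps+n/\eps^2)$.
\item In Section~\ref{sec:svdd} we solve pSVDD with $\tO(n\eps^{-2})$ kernel evaluations and other
operations after the same preprocessing. This is optimal up to logarithmic factors.
\end{itemize}
Proofs not given in the text are in Appendix~\ref{app}.

\subsection{General notation}
We write $m(c,P)=\max_{p\in P}\norm{c-p}$ with the Euclidean norm, and $m(c,\emptyset)=0$. We work on
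a real RAM with unit-cost elementary functions and random numbers. Sets are given as lists, and
reading one coordinate of one point takes one step. A discrete distribution can be sampled in
constant time after linear preprocessing \cite{Vose91}. Upper and lower bounds refer to success
probability $2/3$. We assume that $\eps$ is below a suitable absolute constant. The letter $C$ denotes
a sufficiently large absolute constant, and $\tO$ hides factors polylogarithmic in $nz/\eps$.

\section{The set median problem}\label{sec:median}
\begin{definition}[\cite{KM19}]
Let $P$ be drawn uniformly from given non-empty sets $P_1,\dots,P_N\subset\R^d$ of at most $n$ points
each. The set median problem is to minimize $f(c)=\E\,m(c,P)$ over $c\in\R^d$.
\end{definition}
The function $f$ is convex and $1$-Lipschitz. Fix a minimizer $c^*$ and let $f^*=f(c^*)$. We never use
uniformity. All we need is that pointers to the points of a fresh copy of $P$ can be drawn in time
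$O(n)$. The first step is to fix an origin and a unit of length.

\begin{lemma}\label{lem:scale}
From $O(1/\eps)$ sampled sets we can compute $c_0$ and $r\ge0$ such that the following holds with
probability $0.98$. We have $r\le400f^*$. If $r=0$, then $c_0$ is optimal. Otherwise, in coordinates
where $c_0=0$ and $r=1$, we have $\norm{c^*}\le12$, and for all $\norm o\le40$ and $s>0$,
\begin{equation}\label{eq:tail}
\E\min\{m(o,P),1/\eps\}\le41,\qquad \Pr[m(o,P)>s]\le41\max\{1/s,\eps\}.
\end{equation}
\end{lemma}
From now on we assume this event and use these coordinates. It suffices to achieve additive error
$O(\eps)$.

We will enclose $c^*$ in thinner and thinner cylinders. For a line $\ell$ with unit direction $u$
and a radius $D\le12$, define
\[
Z_t=\{c\mid \ip cu=t,\ \dist(c,\ell)\le D\},\qquad Z=\bigcup_{|t|\le12}Z_t,\qquad
F(t)=\min_{c\in Z_t}f(c).
\]
The function $F$ is convex and $1$-Lipschitz. If $c^*\in Z$, then $t^*=\ip{c^*}u$ minimizes $F$, and
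all points of $Z$ have norm at most $\sqrt{12^2+36^2}<40$. Subgradient descent on a slice $Z_t$ is
fast when $D$ is small. Moreover, if $F$ is flat around $t$, then the line of a random step passes
close to $c^*$. This line will be the axis of the next cylinder.

\begin{algorithm}[ht]
\caption{Descent on the slice $Z_t$ with accuracy $\xi$}\label{alg:slice}
$M\gets\lceil D^2/\xi^2\rceil$, and $c_1\gets$ the center of $Z_t$\;
\For{$k\gets1$ \KwTo $M$}{
 Draw a fresh set $P^{(k)}$ and find $p_k\in P^{(k)}$ with $\norm{c_k-p_k}\ge m(c_k,P^{(k)})-\xi$\;
 $g_k\gets(c_k-p_k)/\norm{c_k-p_k}$, or $g_k\gets u$ if $c_k=p_k$\;
 $c_{k+1}\gets$ the projection of $c_k-(D/\sqrt M)g_k$ onto $Z_t$\;}
\Return $\bar c=\frac1M\sum_{k\le M}c_k$ and the line $\ell'=p_k+\R g_k$ for a uniformly random
$k\le M$\;
\end{algorithm}

\begin{lemma}\label{lem:slice}
Let $c^*\in Z$, and let $P'$ be the set drawn in the step that defines $\ell'$.
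\begin{enumerate}
\item[a)] $\E f(\bar c)\le F(t)+2\xi$.
\item[b)] If $|t-t^*|\le2\Delta$ and $F(t\pm\Delta)\le F(t)+\eta$, then, with $0/0=0$,
\[
\E[f(\bar c)-f^*]+\E\,\frac{\dist(c^*,\ell')^2}{2m(c^*,P')}\le2\eta+6\xi .
\]
\end{enumerate}
\end{lemma}

To find a flat place we have to compare centers. The point of the next definition is that it
tolerates a large error whenever $f$ is far from affine between them.

\begin{definition}
For distinct $a,b$ of norm at most $40$, let
\[
o=\tfrac12(a+b),\quad w=\tfrac12\norm{a-b},\quad \Gamma=f(a)-f(b),\quad
\lambda=f(a)+f(b)-2f(o)\ge0.
\]
For $\eps\le\delta\le1$, a \emph{$\delta$-comparison} of $(a,b)$ consists of estimates $\hat\Gamma$
and $\hat\lambda$, each with error at most $(\lambda+|\Gamma|+\delta)/10$. Its verdict is \emph{tie}
if $\hat\lambda+|\hat\Gamma|\le5\delta$. Otherwise it is \emph{first} if $\hat\Gamma\ge0$ and
\emph{second} if $\hat\Gamma<0$.
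\end{definition}

\begin{lemma}\label{lem:verdict}
The verdicts tie, first and second imply $|f(a)-f(b)|\le7\delta$, $f(a)>f(o)+\delta$ and
$f(b)>f(o)+\delta$, respectively.
\end{lemma}

\begin{algorithm}[ht]
\caption{Shrinking cylinders}\label{alg:outer}
$L\gets C\log(1/\eps)$, $D\gets12$, and $\ell\gets$ any line through the origin\;
\For{phase $1,2,\dots$}{
 If $D^2\ge\eps L^8$, set $\delta\gets D^2/L^5$. Otherwise set $\delta\gets\eps$ and call the phase
 final\;
 $\xi\gets\delta/L^3$ and $I\gets[-12,12]$\;
 \While{$|I|>4\delta$}{
  Run Algorithm~\ref{alg:slice} at the quartiles $t_1<t_2<t_3$ of $I$ to get centers $a_1,a_2,a_3$\;
  Compute $\delta$-comparisons of $(a_1,a_2)$ and $(a_2,a_3)$\;
  If a verdict is \emph{first}, remove the first quarter of $I$. Otherwise, if a verdict is
  \emph{second}, remove the last quarter. Otherwise leave the loop\;}
 Run Algorithm~\ref{alg:slice} afresh at the midpoint of $I$ to get $\bar c$ and $\ell'$\;
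 If the phase is final, \Return $\bar c$. Otherwise set $\ell\gets\ell'$ and $D\gets D/2$\;}
\end{algorithm}

Algorithm~\ref{alg:outer} combines these tools. Our comparisons will be expensive only when $w$ is
near $1$ or near $\delta^{1/3}$, and this is why no logarithmic factors appear. To quantify it, let
\[
\beta=\sqrt w+\delta^{1/3}+\min\{w/\delta^{1/3},\ \delta^{1/3}/w\}=O(1).
\]

\begin{theorem}\label{thm:outer}
\begin{enumerate}
\item[a)] Algorithm~\ref{alg:outer} makes $O(L^2)$ comparisons and $O(L^2)$ descents of
$O(L^{14}/\eps)$ steps each. If the failure probabilities of the comparisons sum to at most $0.01$,
then $f(\bar c)\le f^*+O(\eps)$ with probability $0.9$.
\item[b)] Let $\delta^{4/3}\Phi(\delta)$ be non-increasing and at least $dn$. Suppose that a
$\delta$-comparison can be computed with probability $3/4$ in expected time $O(\beta\Phi(\delta))$.
Then a $(1+O(\eps))$-approximate set median can be computed in time $O(\Phi(\eps))$.
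\end{enumerate}
\end{theorem}

It remains to implement a comparison. Fix $a,b,\delta$ and put
\[
\sigma_P=\frac{m(a,P)-m(b,P)}{2w}\in[-1,1],\qquad
\lambda_P=m(a,P)+m(b,P)-2m(o,P)\in[0,2w].
\]
Then $\Gamma=2w\,\E\sigma_P$ and $\lambda=\E\lambda_P$. Let
\[
K=\lceil Cw^2/\delta^2\rceil,\qquad\kappa=\sqrt{\delta/w^3}.
\]
Since $\Var\lambda_P\le2w\lambda$, the mean of $\lceil Cw/\delta\rceil$ samples of $\lambda_P$ has
variance at most $2\lambda\delta/C$. If $w\le\delta^{1/3}$, we estimate $\Gamma$ by the mean of $K$
samples of $2w\sigma_P$, which has variance at most $4\delta^2/C$. Both computations take time
$O(\beta dn\delta^{-4/3})$. By Chebyshev's inequality, only one task is left:
\begin{equation}\label{eq:task}
\text{for $w>\delta^{1/3}$, estimate $\Gamma$ with mean squared error }
O\big((\lambda+|\Gamma|+\delta)^2/C\big).
\end{equation}
So assume $w>\delta^{1/3}$, that is, $\kappa<1$. We will still draw $K$ sets, but read only an
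$O(\kappa)$ fraction of them completely.

Let $v=(b-a)/(2w)$. For a point $q$, let $x_q=\ip{q-o}v$ be its position along the line through $a$
and $b$, and let $h_q$ be its distance from this line. For a set $P$, let $p$ be a point furthest
from $o$, let $R=\norm{p-o}$, and let $s\in\{-1,1\}$ satisfy $sx_p=|x_p|$. Put
$\theta=\lambda_P(R+w)/w^2$. We call $P$ \emph{clear} if $\lambda_P(R+w)^2\le w^3/4$. The next lemma
says that a small $\lambda_P$ forces $\sigma_P$ to be close to the sign $s$, and that for clear sets
this sign can be seen from the positions alone.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[a)] If $p\in Q\subseteq P$, then $|\sigma_Q-\sigma_P|\le\lambda_P/(2w)$.
\item[b)] $|x_p|\ge(1-\theta)R$, $\ |\sigma_P-s|\le2\theta$, and $R\,|\sigma_{\{p\}}|\le|x_p|$.
\item[c)] If $P$ is clear, then $sx_p\ge R-w/4$, while $-sx_q\le R-w$ for all $q\in P$.
\end{enumerate}
\end{lemma}

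Positions are estimated as in \cite{CHW12}. A \emph{probe} of $q$ picks an index $j$ with
probability $v_j^2$ and returns $(q_j-o_j)/v_j$. Its mean is $x_q$ and its second moment is at most
$\norm{q-o}^2$, so its variance is at most $h_q^2$. After $O(d)$ preprocessing per comparison, a probe
takes constant time. Median elimination then estimates the largest position without a union bound
over the points.

\begin{lemma}\label{lem:halving}
For $k\ge1$ we can compute in time $O(nk)$ a random number $V^+$ such that
\begin{align*}
\Pr[V^+\le\tau]&\le\frac3k\cdot\frac{h_q^2}{(x_q-\tau)^2}
&&\text{for all $q\in P$ and $\tau<x_q$,}\\
\Pr[V^+\ge\tau]&\le\frac6k\cdot\max_{q\in P}\frac{h_q^2}{(\tau-x_q)^2}
&&\text{for all $\tau>\max_{q\in P}x_q$.}
\end{align*}
The same holds for a number $V^-$ with $-x_q$ in place of $x_q$.
\end{lemma}

We use the estimated sign as a cheap substitute for $\sigma_P$, and remove the bias by an occasional
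exact evaluation. Sets of large radius are more likely to be unclear, so we evaluate them more often.
For later use we allow any target $T(P)$ that is close to $\sigma_P$.

\begin{lemma}\label{lem:multi}
Let $T=T(P)\in[-1,1]$ be a possibly randomized function whose evaluation time has second moment at
most $t_T^2$. In expected time $O(n/w+\kappa t_T)$ we can sample a variable $W$ with
\[
\E W=\E T,\qquad \E W^2=O\Big(1+\sqrt{\lambda/\delta}+\E(T-\sigma_P)^2/\kappa\Big).
\]
\end{lemma}

\begin{theorem}\label{thm:main}
A $(1+\eps)$-approximate set median can be computed in time $O(dn\eps^{-3/2}+n\eps^{-2})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:multi} with $T=\sigma_P$ and $t_T=O(dn)$. The mean of $K$ copies of $2wW$ is an
unbiased estimate of $\Gamma$ with variance $O(\delta^2(1+\sqrt{\lambda/\delta})/C)$, so it
solves~\eqref{eq:task}. The expected time is
$O(d+Kn/w+K\kappa dn)=O(wn\delta^{-2}+\sqrt w\,dn\delta^{-3/2})$. Now apply
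Theorem~\ref{thm:outer}b) with $\Phi(\delta)=dn\delta^{-3/2}+n\delta^{-2}$ and rescale $\eps$.
\end{proof}

\subsection{On the number of coordinates that must be read}\label{sec:lower}
Both terms are necessary. For the first, we hide one coordinate of size $\eps^{-1/2}$ in about a
$\sqrt\eps$ fraction of the sets. Such a set no longer pulls the center along the main axis, and all
of them together add only $O(\eps)$ curvature. An algorithm therefore has to determine their fraction
to within $O(\eps)$.

\begin{theorem}\label{thm:lower}
For all $n,d\ge1$, every algorithm that computes $(1+\eps)$-approximate set medians reads
$\Omega(dn\eps^{-3/2}+n\eps^{-2})$ coordinates on some input with $N=O(\eps^{-2})$ sets.
\end{theorem}

\section{Applications}
\subsection{Probabilistic smallest enclosing ball}\label{sec:pseb}
\begin{definition}[\cite{MSF14}]
Let $X_1,\dots,X_n$ be independent, each with a given distribution on $z$ locations in
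$\R^d\cup\{\bot\}$. Let $X$ consist of the points $X_i\ne\bot$. The pSEB problem is to minimize
$\E\,m(c,X)$ over $c\in\R^d$.
\end{definition}

Let $\alpha=\Pr[X\ne\emptyset]$, which we may assume to be positive. Let $P$ be $X$ conditioned on
being non-empty. Then $\E\,m(c,X)=\alpha f(c)$, so pSEB is a set median problem. To sample $P$, draw
the first index $i$ with $X_i\ne\bot$ from its conditional distribution, draw $X_i$ conditioned on
$X_i\ne\bot$, and draw the later points unconditionally. This takes time $O(n)$ after an $O(nz)$ time
\emph{preprocessing}, which reads no coordinates.

Theorem~\ref{thm:main} therefore applies. However, its lower bound correlates the hidden coordinates
with the rest of the set. With independent points, a distant point that we overlook masks an
essentially unbiased sample of the others. We now turn this observation into an estimator
for~\eqref{eq:task}. The interesting case is $\alpha\ge1/2$, where we can work with $X$ itself. Note
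that \eqref{eq:tail} also holds for $X$, that $\E\lambda_X\le\lambda$, and that
$\Gamma=2w\,\E\sigma_X/\alpha$.

Let $k=\lceil10^6\delta^{-1/3}\rceil\ge10^6/w$. Give each point $q$ of $X$ an independent
\emph{mark} $\hat x_q$, the median of $O(\log(2/\delta))$ means of $4k$ probes each. Call $q$
\emph{sound} if $|\hat x_q-x_q|\le h_q/\sqrt k$. This has probability at least $1-\delta$ and can be
checked in time $O(d)$. A sound point with $\norm{q-o}>800$ is \emph{visible} if $|\hat x_q|>200$,
and \emph{hidden} otherwise. The \emph{leader} is the sound point with the largest $|\hat x_q|$,
with ties broken by index. Define
\[
T=T(X)=\begin{cases}
\sigma_Q&\text{if the set $Q$ of visible points is non-empty,}\\
\text{the sign of the leader's mark}&\text{otherwise ($0$ if there is no leader).}
\end{cases}
\]
Let $H_i$ indicate that $X_i$ is hidden, and put $H=\sum_iH_i$ and $\mu=\E H$. Let $Y$ be an
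independent marked copy of $X$, and let $X^{(i)}$ be $X$ with its $i$-th marked point replaced by
$Y_i$. Finally, put
\[
U=\sum_iH_i\big(T(X)-T(X^{(i)})\big),\qquad G=\sigma_X-(1-H)T,\qquad
\Lambda=\frac{\lambda+\delta}{w^3}.
\]

\begin{lemma}\label{lem:moments}
We have $\E\sigma_X=(1-\mu)\E T-\E U+\E G$. Moreover, $\mu\le1$ and
\[
\E(T-\sigma_X)^2,\ \ |\E T-\E\sigma_X|,\ \ \E U^2\ =O(\sqrt\Lambda),\qquad
\E G^2=O(\Lambda+\delta^{2/3}).
\]
\end{lemma}

Only $G$ and $H$ require reading a whole realization, and $G$ has a much smaller second moment than
the bound for $T-\sigma_X$. The other two variables depend on few points.

\begin{lemma}\label{lem:time}
Let $t_T=n\delta^{-1/3}\log(2/\delta)+d+dn\delta$. The time to evaluate $T$ has second moment
$O(t_T^2)$, and $U$ can be sampled in expected time $O(t_T)$.
\end{lemma}

\begin{theorem}\label{thm:pseb}
After the $O(nz)$ time preprocessing, a $(1+\eps)$-approximation for pSEB can be computed in time
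$O(dn\eps^{-4/3}+d\eps^{-3/2}+n\eps^{-2})$.
\end{theorem}

When $z$ is small, it is cheaper to evaluate $f$ exactly in the few comparisons that
Algorithm~\ref{alg:outer} makes.

\begin{theorem}\label{thm:smallz}
A $(1+\eps)$-approximation for pSEB can be computed in time
$\tO\big(dnz+d/\eps+n\min\{d,1/\eps\}/\eps\big)$.
\end{theorem}

The exponent $4/3$ comes from an obstruction different from that of Section~\ref{sec:lower}. Small
coordinates, of size $\eps^{1/6}$, can decide which of two opposite points is the furthest for all
centers in a window of length $\eps^{1/3}$.

\begin{theorem}\label{thm:pseblower}
Consider algorithms that compute a $(1+\eps)$-approximation for pSEB and know all probabilities in
advance. In the worst case they read
\begin{enumerate}
\item[a)] $\Omega(dn\eps^{-4/3}+d\eps^{-3/2}+n\eps^{-2})$ coordinates if $n,d\ge1$ and
$z\ge C\eps^{-2}$;
\item[b)] $\Omega(dn\min\{z,\eps^{-4/3}\})$ coordinates if $n,d\ge2$ and $z\ge C$.
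\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:pseb} is optimal among bounds independent of $z$. For $n\ge1/\eps$ and
$d\ge1/\eps^2$, the three theorems also give the dependence on $z\ge C$: the time after preprocessing
is $dn\min\{z,\eps^{-4/3}\}$ up to logarithmic factors.

\subsection{Probabilistic support vector data description}\label{sec:svdd}
Let $\varphi\colon\R^d\to\mathcal H$ be the feature map of a positive semidefinite kernel. The pSVDD
problem \cite{KM19} is to minimize $\E\,m(c,\varphi(X))$ over $c\in\mathcal H$. The center is
returned as a linear combination of feature vectors.

Algorithm~\ref{alg:outer} uses only inner products, and its centers have $\tO(1/\eps)$ terms. There
are no coordinates to probe, so we implement the comparisons differently. We approximate a center by
sparser ones and evaluate most sampled sets only against the sparsest. Below, $P$ and $f$ refer to
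the feature space, and an \emph{operation} is a kernel evaluation or a step of the RAM.

\begin{lemma}\label{lem:kernel}
Let $c$ have $\tO(1/\eps)$ terms and $\norm c\le40$. With probability $0.95$, we can estimate
$f(c)-f(0)$ within $\eps/40$ using $\tO(n\eps^{-2})$ operations.
\end{lemma}

\begin{theorem}\label{thm:svdd}
After the $O(nz)$ time preprocessing, a $(1+\eps)$-approximation for pSVDD with $\tO(1/\eps)$ terms
can be computed using $\tO(n\eps^{-2})$ operations. For $z\ge C\eps^{-2}$, every algorithm needs
$\Omega(n\eps^{-2})$ operations after preprocessing.
\end{theorem}
For kernels that can be evaluated in time $O(d)$, the total time is $O(nz)+\tO(dn\eps^{-2})$.

\section{Conclusion and open problems}
We determined, up to constant factors, the best running times for the set median and pSEB problems
that do not depend on the number of sets or locations. The coefficient of $dn$ is $\eps^{-3/2}$ for
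arbitrary random sets and $\eps^{-4/3}$ for independent points. We made no attempt to optimize the
constants. Our bounds leave a gap when $z$ is small and $n$ or $d$ is polynomially bounded in
$1/\eps$. This range includes computing a deterministic enclosing ball to high accuracy. It also
remains to remove the logarithmic factors from Theorem~\ref{thm:svdd} and to find the optimal
dependence on the failure probability.

\begin{thebibliography}{99}
\bibitem{AFHKR13} A.~Agarwal, D.~P. Foster, D.~Hsu, S.~M. Kakade, A.~Rakhlin. Stochastic convex
optimization with bandit feedback. \emph{SIAM J. Optim.} 23(1), 2013.
\bibitem{CKP26} A.~Carmel, R.~Krauthgamer, N.~Petruschka. Optimal stable coresets for geometric
median via uniform sampling. arXiv:2606.30348, 2026.
\bibitem{CHW12} K.~L. Clarkson, E.~Hazan, D.~P. Woodruff. Sublinear optimization for machine
learning. \emph{J. ACM} 59(5), 2012.
\bibitem{CLMPS16} M.~B. Cohen, Y.~T. Lee, G.~Miller, J.~Pachocki, A.~Sidford. Geometric median in
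nearly linear time. \emph{STOC}, 2016.
\bibitem{EMM06} E.~Even-Dar, S.~Mannor, Y.~Mansour. Action elimination and stopping conditions for
the multi-armed bandit and reinforcement learning problems. \emph{JMLR} 7, 2006.
\bibitem{GMMM26} J.~Gelten, M.~Monemizadeh, N.~M\"uller, A.~Munteanu. A linear-time approximation
scheme for probabilistic $k$-center in high dimensions. arXiv:2612.32983, 2026.
\bibitem{Gilbert66} E.~G. Gilbert. An iterative procedure for computing the minimum of a quadratic
form on a convex set. \emph{SIAM J. Control} 4(1), 1966.
\bibitem{Giles08} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56(3), 2008.
\bibitem{KM19} A.~Krivo\v{s}ija, A.~Munteanu. Probabilistic smallest enclosing ball in high
dimensions via subgradient sampling. \emph{SoCG}, 2019. arXiv:1902.10966.
\bibitem{MSF14} A.~Munteanu, C.~Sohler, D.~Feldman. Smallest enclosing ball for probabilistic data.
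\emph{SoCG}, 2014.
\bibitem{RG15} C.-H. Rhee, P.~W. Glynn. Unbiased estimation with square root convergence for SDE
models. \emph{Oper. Res.} 63(5), 2015.
\bibitem{TD04} D.~M.~J. Tax, R.~P.~W. Duin. Support vector data description. \emph{Mach. Learn.}
54(1), 2004.
\bibitem{Vose91} M.~D. Vose. A linear algorithm for generating random numbers with a given
distribution. \emph{IEEE Trans. Softw. Eng.} 17(9), 1991.
\bibitem{WY24} D.~P. Woodruff, T.~Yasuda. Coresets for multiple $\ell_p$ regression.
arXiv:2406.02432, 2024.
\end{thebibliography}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $c_0$ be any point of a sampled set. Then $\E f(c_0)\le f^*+\E\norm{c_0-c^*}\le2f^*$. Let $r$ be
twice the mean of $\lceil400/\eps\rceil$ fresh samples of $m=m(c_0,P)$. Then $\E r\le4f^*$, so
$r\le400f^*$ with probability $0.99$.

Fix $c_0$. The function $g(s)=\E\min\{m/s,1/\eps\}$ is continuous and non-increasing for $s>0$. If
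$\Pr[m>0]\le\eps$, then $g\le1$ everywhere, and $c_0$ is optimal because
$f(c)-f(c_0)\ge(1-2\eps)\norm{c-c_0}$. Otherwise $g(s_0)=1$ for some $s_0>0$. The variable
$\min\{m/s_0,1/\eps\}$ has mean $1$ and variance at most $1/\eps$. By Chebyshev's inequality its
sample mean is at least $1/2$ with probability $0.99$. Then $r\ge s_0$ and $g(r)\le1$.

After normalization this says $\E\min\{m(0,P),1/\eps\}\le1$, which implies \eqref{eq:tail}. It also
gives $\Pr[m(0,P)>4]\le1/4$. For $\norm c>12$ we thus have
$f(c)-f(0)\ge\frac34(\norm c-8)-\frac14\norm c>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Consider the affine function $A(c)=\E\ip{g_k}{c-p_k}$, where the expectation includes the choice of
$k$. A unit vector $g$ satisfies $\norm y-\ip gy\ge(\norm y^2-\ip gy^2)/(2\norm y)$. Take $g=g_k$ and
$y=c-p_k$. Since $\norm y\le m(c,P')$ and $P'$ is distributed as $P$,
\begin{equation}\label{eq:minorant}
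f(c)-A(c)\ge\E\,\frac{\dist(c,\ell')^2}{2m(c,P')}\ge0\qquad\text{for all }c.
\end{equation}
For $c\in Z_t$ we have
$\norm{c_{k+1}-c}^2\le\norm{c_k-c}^2-2(D/\sqrt M)\ip{g_k}{c_k-c}+D^2/M$. Summing gives
$\frac1M\sum_k\ip{g_k}{c_k-c}\le D/\sqrt M\le\xi$. As $P^{(k)}$ is independent of $c_k$, it follows
that
\[
A(c)=\E\norm{c_k-p_k}-\E\ip{g_k}{c_k-c}\ge\E f(c_k)-2\xi\ge\E f(\bar c)-2\xi\qquad(c\in Z_t).
\]
Together with $A\le f$ this proves a).

The slices are translates of each other, so $\tilde A(t')=\min_{Z_{t'}}A$ is affine in $t'$. It
satisfies $\tilde A\le F$ and $\tilde A(t)\ge\E f(\bar c)-2\xi\ge F(t)-2\xi$. Under the hypothesis of
b), its slope is thus at most $(\eta+2\xi)/\Delta$ in absolute value. Hence
$A(c^*)\ge\tilde A(t^*)\ge\E f(\bar c)-2\eta-6\xi$. Now use \eqref{eq:minorant} at $c^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:verdict}]
Let $S=\lambda+|\Gamma|$. Then $\hat\lambda+|\hat\Gamma|$ is within $(S+\delta)/5$ of $S$. A tie gives
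$S\le6.5\delta$, and any other verdict gives $S>4\delta$. If the verdict is \emph{first}, then
$\Gamma\ge-(S+\delta)/10$, and so
$2(f(a)-f(o))=\lambda+\Gamma\ge S-(S+\delta)/5>3\delta$. The last case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
a) There are $O(L)$ phases of $O(L)$ rounds each. In every phase $\eps\le\delta\le1$ and
$D^2\le L^8\delta$, which gives the bound on the number of steps.

Suppose $c^*\in Z$ at the start of a phase, as is true for the first one. By
Lemma~\ref{lem:slice}a) and Markov's inequality, each $a_j$ satisfies $f(a_j)\le F(t_j)+\delta$
except with probability $2L^{-3}$. Assume this, and assume that the comparisons are correct. If the
verdict on $(a_j,a_{j+1})$ is \emph{first}, then $F(t_j)>f(o)\ge F((t_j+t_{j+1})/2)$, so
$t^*>t_j\ge t_1$ by convexity. Likewise \emph{second} implies $t^*<t_3$. Hence $t^*$ stays in $I$.

When the loop ends, let $t$ be the midpoint of $I$ and $\Delta=|I|/4$. Then
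$F(t\pm\Delta)\le F(t)+8\delta$, either because of two ties or because $\Delta\le\delta$. So
Lemma~\ref{lem:slice}b) applies with a right-hand side of at most $22\delta$. In the final phase,
Markov's inequality gives $f(\bar c)\le f^*+2200\eps$ with probability $0.99$. In any other phase,
Markov's inequality and \eqref{eq:tail} give, with probability $1-O(L^{-2})$,
\[
\dist(c^*,\ell')^2\le44\delta L^2\,m(c^*,P')\le44\delta L^4\le D^2/4 .
\]
Then the next cylinder contains $c^*$. The total failure probability is at most $0.02+O(1/L)$.

b) Lemma~\ref{lem:scale} and the descents, with exact furthest points, take time
$O(dnL^{16}/\eps)=O(\Phi(\eps))$. Taking medians of $O(\log(1/\gamma))$ runs lowers the failure
probability of a comparison to $\gamma$. Before the final phase we use $\gamma=L^{-3}$. There
$\delta\ge\eps L^3$, so $\Phi(\delta)\le\Phi(\eps)/L^4$, and these comparisons cost $O(\Phi(\eps))$ in
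total.

In the final phase we use $\gamma=\beta/C$. Since $\beta\log(C/\beta)=O(\sqrt\beta)$, it suffices to
show that the values $\sqrt\beta$ of this phase sum to $O(1)$. In rounds with $\Delta=|I|/4\ge D$ we
have $\Delta\le2w\le3\Delta$, and $\Delta$ shrinks by a factor $3/4$ per round. These rounds
contribute three bounded geometric series and $O(L\eps^{1/6})$. In the other $O(L)$ rounds,
$w\le2D\le2L^4\sqrt\eps$, so $\beta=O(L^4\eps^{1/6})$. They contribute $O(1)$ as well.

The expected time spent before any failure is thus $O(\Phi(\eps))$. We stop the algorithm after $100$
times this bound. Including Lemma~\ref{lem:scale}, it succeeds with probability above $2/3$, and its
error is $O(\eps r)=O(\eps f^*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
a) The numbers $m(a,P)-m(a,Q)$ and $m(b,P)-m(b,Q)$ are non-negative and sum to
$\lambda_P-\lambda_Q\le\lambda_P$. Their difference is $2w(\sigma_P-\sigma_Q)$.

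b) By symmetry let $s=1$. Write $x=x_p$ and $2A=\norm{p-a}+\norm{p-b}$. Then
$0\le x\le R\le A\le R+w$ and $2(A-R)\le\lambda_P$. From $\norm{p-a}^2-\norm{p-b}^2=4wx$ we get
$\norm{p-a}=A+wx/A$ and $\norm{p-b}=A-wx/A$. So $\sigma_{\{p\}}=x/A$, which gives the third claim.
The squares of the two distances sum to $2R^2+2w^2$. Therefore
\[
1-\frac xA\le1-\frac{x^2}{A^2}=\frac{(A-R)(A+R)}{w^2}\le\theta .
\]
This gives the first claim. The second follows from a), because $\lambda_P/w\le\theta$.

c) For a clear set, $\theta(R+w)\le w/4$. So $R-x\le\theta R\le w/4$ and
$\lambda_P\le\theta w\le w/4$. For $q\in P$,
\[
w-x_q\le m(b,P)=2R+\lambda_P-m(a,P)\le2R+\lambda_P-(x+w)\le R-w/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
In round $i=0,1,\dots$ estimate the position of each remaining point by the mean of
$\lceil k(3/2)^i\rceil$ fresh probes. Let $V_i$ be a median of the estimates, and remove all points
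whose estimate is at most $V_i$. When no point is left, return $V^+=\max_iV_i$. At most $n2^{-i}$
points enter round $i$, so the time is $O(nk)$.

If $V^+\le\tau$, then the estimate of $q$ was at most $\tau$ in the round that removed it. Apply
Chebyshev's inequality in each round and use $\sum_i(2/3)^i=3$. If $V^+\ge\tau$, then in some round
$i$ at least half of the estimates were at least $\tau$. Given the earlier rounds, the expected
fraction of such estimates is at most $(2/3)^ik^{-1}\max_qh_q^2/(\tau-x_q)^2$. Apply Markov's
inequality and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
Draw $P$ and let $\rho=1+R$. We write $V^s$ and $V^{-s}$ for $V^\pm$ according to the sign. We use
repeatedly that
\begin{equation}\label{eq:height}
h_q^2\le R^2-y^2\le2R(R-y)\qquad\text{for $q\in P$ and $y=\pm x_q$.}
\end{equation}

\emph{Estimating the radius.} Run Lemma~\ref{lem:halving} with $k=1$ and set
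\[
\hat\rho=\min\big\{1+2\max\{V^+,V^-,0\},\ 1/\eps\big\}.
\]
If $R=0$, then $\hat\rho=\rho$. Otherwise $\Pr[V^\pm\ge(1+t)R]\le6/t^2$ for $t>0$. Hence
$\E[\hat\rho\mid P]=O(\min\{\rho,1/\eps\})$, and $\E\hat\rho=O(1)$ by \eqref{eq:tail}. Moreover,
\begin{equation}\label{eq:under}
\Pr[\hat\rho<\rho\mid P]\le96\theta\qquad\text{if }\rho\le1/\eps .
\end{equation}
To see this we may assume $R>0$ and $\theta\le1/4$. Lemma~\ref{lem:geo}b) then gives $sx_p\ge3R/4$
and $h_p^2\le2\theta R^2$, so $\Pr[V^s\le R/2]\le96\theta$.

\emph{Estimating the sign.} A \emph{test} runs Lemma~\ref{lem:halving} afresh with
$k=\lceil300\hat\rho/w\rceil$. It returns $1$ if $V^+>V^-$ and $-1$ otherwise. Suppose that $P$ is
clear and $\hat\rho\ge\rho$, and let $\tau=R-w/2$. By Lemma~\ref{lem:geo}c) and \eqref{eq:height},
$sx_p-\tau\ge w/4$ and $h_p^2\le Rw/2$. So $\Pr[V^s\le\tau]\le24R/(kw)$. For $y=-sx_q$ we have
$R-y\ge w$ and $\tau-y\ge(R-y)/2$. So $h_q^2/(\tau-y)^2\le8R/w$ and
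$\Pr[V^{-s}\ge\tau]\le48R/(kw)$. The test therefore returns $s$ with probability at least $3/4$.

\emph{The estimator.} Let $j^*\ge0$ be the largest integer with
$2^{j^*}\le\max\{1,1/(\kappa\sqrt{\hat\rho})\}$. For $j<j^*$, let $S_j$ be the majority of $O(j+1)$
tests, so that $\Pr[S_j\ne s]\le4^{-j}$ under the conditions above. Let $S_{j^*}=T(P)$. Independently,
draw $J\in\{0,\dots,j^*\}$ with $\Pr[J\ge j]=2^{-j}$. Compute only $S_0,\dots,S_J$ and return
\[
W=S_0+\sum_{j=1}^J2^j(S_j-S_{j-1}).
\]
The expectation telescopes to $\E T$. The tests take expected time
$O(\E\hat\rho\cdot(n/w)\sum_j(j+1)2^{-j})=O(n/w)$. We evaluate $T$ with probability
$2^{-j^*}\le2\kappa\sqrt{\hat\rho}$, which costs $O(\kappa t_T)$ in expectation by the Cauchy--Schwarz
inequality.

\emph{The second moment.} Condition on $P$ and $\hat\rho$. Minkowski's inequality gives
\[
\norm W_{L^2}\le1+\sum_{j=1}^{j^*}2^{j/2}\norm{S_j-S_{j-1}}_{L^2}.
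\]
So the conditional second moment is always $O(1+1/(\kappa\sqrt{\hat\rho}))$. If $P$ is clear and
$\hat\rho\ge\rho$, it is $O(1+\E[(T-s)^2\mid P]/\kappa)$.

Sets with $\rho>1/\eps$ have probability $O(\eps)$. They contribute $O(1)$ to $\E W^2$, since
$\kappa=\Omega(\sqrt\eps)$. For the other sets put $\psi=\sqrt{\lambda_P\rho/w^3}$. As $w\le40$, we
have $\min\{1,\theta\}\le\sqrt\theta=O(\psi)$. There are three cases.
\begin{itemize}
\item The event $\hat\rho<\rho$ has probability $O(\psi)$ by \eqref{eq:under}.
\item If $\hat\rho\ge\rho$ and $P$ is not clear, then $\lambda_P\rho^2/w^3=\Omega(1)$, so
$1/\sqrt{\hat\rho}=O(\psi)$.
\item Otherwise, Lemma~\ref{lem:geo}b) gives
$(T-s)^2\le2(T-\sigma_P)^2+8\min\{1,\theta\}^2=2(T-\sigma_P)^2+O(\psi)$.
\end{itemize}
Together, $\E[W^2\mid P]=O\big(1+(\psi+\E[(T-\sigma_P)^2\mid P])/\kappa\big)$. By Cauchy--Schwarz and
\eqref{eq:tail}, $\E[\psi;\,\rho\le1/\eps]=O(\sqrt{\lambda/w^3})=O(\kappa\sqrt{\lambda/\delta})$.
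\end{proof}

All lower bounds reduce from the following standard testing problem. An array consists of
\emph{slots} of $B$ cells each. Each slot is \emph{occupied} independently with the same probability.
An occupied slot has one non-zero cell, in a uniformly random place. All other cells are zero.

\begin{lemma}\label{lem:slots}
Let $0<\pi<\pi'\le2/3$. Deciding whether the occupation probability is $\pi$ or $\pi'$, with success
probability $0.6$ in both cases, requires reading $\Omega(B\pi/(\pi'-\pi)^2)$ cells.
\end{lemma}
\begin{proof}
We may assume that no cell is read whose value is already determined. After $j<B$ zeros in a slot, the
next cell is non-zero with probability $q=\pi/(B-j\pi)$ or $q'=\pi'/(B-j\pi')$. We have
$0\le q'-q\le9(\pi'-\pi)/B$ and $\pi/B\le q'\le2/3$. So the Kullback--Leibler divergence of one answer
is at most $(q-q')^2/(q'(1-q'))=O((\pi'-\pi)^2/(B\pi))$. The two distributions of transcripts have
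total variation distance at least $0.2$. The chain rule and Pinsker's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write points as $(t,y)\in\R\times\R^{d-1}$. Our instances are invariant under $y\mapsto-y$. By
convexity, $(t,0)$ is at least as good as $(t,y)$, so we consider only centers $(t,0)$. We use $S$
slots and denote the occupied fraction by $\phi$. In each construction, Chebyshev's inequality shows
that $\phi$ is within $g$ of its mean with probability $0.99$, and we assume this.

\emph{The term $n\eps^{-2}$.} Let $g=3\eps$, $\pi=\frac12-2g$, $\pi'=\frac12+2g$, $B=n$ and
$S=\lceil C\eps^{-2}\rceil$. A slot describes a set whose $i$-th point is $(3,0)$ if the $i$-th cell
is non-zero, and $(-1,0)$ otherwise. For $t\in[0,1]$ the cost is
\begin{equation}\label{eq:line}
(1-\phi)(1+t)+\phi(3-t).
\end{equation}
Thus $f^*\le2$. The slope is at least $6\eps$ under $\pi$ and at most $-6\eps$ under $\pi'$. By
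convexity, a $(1+\eps)$-approximation has $t<1/2$ in the first case and $t>1/2$ in the second.
Lemma~\ref{lem:slots} gives $\Omega(n\eps^{-2})$. This settles $d=1$.

\emph{The term $dn\eps^{-3/2}$ for $d\ge2$.} Let $g=10\eps$, $\pi=\sqrt\eps$, $\pi'=\pi+4g$,
$B=n(d-1)$ and $S=\lceil C\eps^{-3/2}\rceil$. Non-zero cells have value $\eps^{-1/2}$. Read a slot as
vectors $y_1,\dots,y_n\in\R^{d-1}$, and create the two sets $\{(1,y_i)\}_{i\le n}$ and
$\{(1,-y_i)\}_{i\le n}$. Add $2\gamma S$ copies of $\{(-1,0)\}$, where
$\gamma S=\lceil(1-\pi-2g)S\rceil$. For $t\in[-1,1]$ the cost is proportional to
\[
\gamma(1+t)+(1-\phi)(1-t)+\phi\sqrt{(1-t)^2+1/\eps}.
\]
Since $\phi\le2\sqrt\eps$, the value at $0$ is at most $5$, and the slope is within $4\eps$ of
$\phi-\pi-2g$. So the slope is at most $-6\eps$ under $\pi$ and at least $6\eps$ under $\pi'$. The
sign of $t$ in a $(1+\eps)$-approximation decides the case. Lemma~\ref{lem:slots} gives
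$\Omega(dn\sqrt\eps/\eps^2)$.

The lists above contain repeated points. These can be separated by fixed, arbitrarily small offsets
in the first coordinate without affecting the argument.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The realization $X^{(i)}$ is distributed as $X$ and is independent of $H_i$. Hence
$\E U=\E[HT]-\mu\E T$, which gives the identity. By independence and \eqref{eq:tail},
\begin{equation}\label{eq:few}
\sum_i\Pr[X_i\ne\bot,\ \norm{X_i-o}>100]\le-\ln\Pr[m(o,X)\le100]\le-\ln0.59<1.
\end{equation}
In particular $\mu\le1$. Note also that $\eps\le\delta=O(\Lambda)$, because $w\le40$.

\emph{Realizations without hidden points.} We claim that
\begin{equation}\label{eq:nohidden}
\E[(T-\sigma_X)^2;\,H=0]=O(\Lambda).
\end{equation}
The empty realization contributes nothing. The furthest point $p$ is unsound with probability at most
$\delta$. So it suffices to show $(T-\sigma_X)^2=O(\lambda_X/w^3)$ when $p$ is sound and $H=0$.

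If $R>800$, then $p$ is visible and Lemma~\ref{lem:geo}a) applies. If $R\le800$ and $X$ is not clear,
then $\lambda_X/w^3=\Omega(1)$. Finally let $R\le800$ and let $X$ be clear. By \eqref{eq:height}, the
mark of a sound point $q$ has error at most $\sqrt{w(R-y)}/25$ for $y=\pm x_q$.
Lemma~\ref{lem:geo}c) then gives $s\hat x_p>R-w/2>-s\hat x_q$ for every sound $q$. So $T=s$, and
$(T-\sigma_X)^2\le4\min\{1,\theta\}^2=O(\lambda_X/w^3)$. This proves \eqref{eq:nohidden}.

\emph{Hidden points.} Condition on a hidden marked point $X_i$. Put $R_i=\norm{X_i-o}>800$ and
$\bar R_i=\min\{R_i,1/\eps\}$. Its position satisfies $|x_{X_i}|\le200+R_i/\sqrt k\le R_i/2$. Let
$\mathcal E_i$ be the event that $X_i$ is hidden and all other points are within $R_i/2$ of $o$. By
independence and \eqref{eq:tail}, the conditional probability that $\mathcal E_i$ fails is
$O(1/\bar R_i)$ and at most $1/2$.

On $\mathcal E_i$, the point $X_i$ is the unique furthest point from each of $a$, $o$ and $b$. So
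these events are disjoint. Lemma~\ref{lem:geo}b) shows that on $\mathcal E_i$ we have $\theta\ge1/2$,
hence $\lambda_X\ge w^2/(4R_i)$, and also $\sigma_X^2=O(1/R_i+1/k)$. Summing over the disjoint events
gives
\[
\sum_i\E[H_i/\bar R_i]\le8\lambda/w^2+\eps\mu=O(\Lambda),\qquad
\sum_i\E[H_i\bar R_i]\le2\,\E\min\{R,1/\eps\}\le82 .
\]
By Cauchy--Schwarz, $\mu^2=O(\Lambda)$. Using $\mu/k\le\mu^2+k^{-2}$, we also get
\[
\E[\sigma_X^2;\,H\ge1]\le\sum_i\E[H_i\sigma_X^2]
=O\Big(\sum_i\E[H_i/\bar R_i]+\mu/k\Big)=O(\Lambda+\delta^{2/3}).
\]

\emph{The four bounds.} By \eqref{eq:nohidden}, $\E(T-\sigma_X)^2=O(\min\{1,\Lambda\}+\mu)$ and
$|\E T-\E\sigma_X|=O(\sqrt\Lambda+\mu)$. Independence gives $\E H(H-1)\le\mu^2$, so
$\E U^2\le4\E H^2\le8\mu$. All three are $O(\sqrt\Lambda)$. Finally, $G=\sigma_X-T$ if $H=0$, and
$G^2\le2\sigma_X^2+2H(H-1)$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
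The marks take time $O(nk\log(2/\delta))$. Reading a point completely takes time $O(d)$. It reveals
whether the point is sound, visible or hidden, and gives its distances to $a$ and $b$.

Read all points of $X$ with $|\hat x_q|>200$. A sound point has $|\hat x_q|\le2\norm{q-o}$, so each
point read is unsound or is counted in \eqref{eq:few}. Next, split the points by decreasing
$|\hat x_q|$ into blocks of sizes $1,2,4,\dots$. This takes time $O(n)$ by repeated selection. Read
the blocks in order until two sound points are found or no block is left. This determines $T$. The
number of points read is $O(1+N_1+N_2)$, where $N_1$ counts the unsound points and $N_2$ those at
distance more than $100$ from $o$. Each count is a sum of independent indicators, with mean at most
$n\delta$ and $1$, respectively. The first claim follows.

For $U$, note that we now know the leader of $X$ without $X_i$ for every $i$. Read $Y_i\neq\bot$ if
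its mark exceeds $200$ in absolute value, or if it would lead $X^{(i)}$ provided it is sound. We have
\[
\sum_i\Pr[Y_i\text{ leads }X^{(i)}]=\sum_i\Pr[X_i\text{ leads }X]\le1,
\]
so we read $O(1+n\delta)$ points in expectation. Keep the two largest distances from $a$, and from
$b$, among the visible points of $X$. Then each $T(X^{(i)})$ is found in constant time. It can differ
from $T(X)$ only if $X_i$ or $Y_i$ is visible, $X_i$ leads $X$, or $Y_i$ leads $X^{(i)}$. The expected
number of such indices is $O(1)$. For each of them we read $X_i$ to obtain $H_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseb}]
Let $\Phi(\delta)=dn\delta^{-4/3}+d\delta^{-3/2}+n\delta^{-2}$. By Theorem~\ref{thm:outer}b) it
suffices to solve \eqref{eq:task} in expected time $O(\beta\Phi(\delta))$.

If $\alpha<1/2$, then $\sum_i\Pr[X_i\ne\bot]\le\ln2$, and the sampling procedure shows that
$\E|P|^2=O(1)$. We use the estimator from the proof of Theorem~\ref{thm:main}, now with $t_T=O(n+d)$.
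It takes time $O(wn\delta^{-2}+\sqrt w(n+d)\delta^{-3/2})$.

Now let $\alpha\ge1/2$ and $K'=\lceil(\kappa^2+\delta^{2/3})K\rceil$. Let $\hat T$ be the mean of $K$
copies of $W$ from Lemma~\ref{lem:multi}, applied to $T(X)$, with $W=0$ for empty realizations. Let
$\hat U$ be the mean of $\lceil\kappa K\rceil$ copies of $U$. Let $\hat G$ and $\hat\mu$ be the means
of $K'$ copies of $G$ and $H$, the latter truncated at $1$. Return
\[
\hat\Gamma=\frac{2w}\alpha\big((1-\hat\mu)\hat T-\hat U+\hat G\big).
\]
Put $\nu=(1+\lambda/\delta)/K$ and note that $\Lambda=\kappa^2(1+\lambda/\delta)$. By
Lemmas~\ref{lem:multi} and~\ref{lem:moments}, each of $\hat T$, $\hat U$ and $\hat G$ has mean squared
error $O(\nu)$. Furthermore,
\[
(1-\hat\mu)\hat T-(1-\mu)\E T=(1-\hat\mu)(\hat T-\E T)+(\mu-\hat\mu)\E T.
\]
As $\Var H\le1$, the last term has second moment at most
$(\E T)^2/K'=O((\Lambda+(\E\sigma_X)^2)/K')$. We have $\Lambda/K'\le\nu$ and
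$K'\ge C/(w\delta)\ge C/40$. So $\hat\Gamma$ has mean squared error
$O((\delta^2+\lambda\delta+\Gamma^2)/C)$, as required.

By Lemma~\ref{lem:time}, the expected time is $O(Kn/w+\kappa Kt_T+K'(t_T+dn))$, which is
\[
O\Big(w\cdot n\delta^{-2}+\sqrt w\cdot t_T\delta^{-3/2}
+(\delta^{1/3}/w+w^2)\cdot(t_T+dn)\delta^{-4/3}\Big).
\]
In each summand the first factor is $O(\beta)$ and the second is $O(\Phi(\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallz}]
The value $\E\,m(c,X)$ can be computed exactly in time $O(dnz+nz\log(nz))$. One sorts the distances
and maintains $\prod_i\Pr[X_i=\bot\text{ or }\norm{c-X_i}\le t]$ as $t$ decreases
\cite[Lemma~2.2]{GMMM26}. So all comparisons in Theorem~\ref{thm:outer}a) take time $\tO(dnz)$.

A descent step can be done in time $O(dn)$. We show that $\tO(d+n/\eps)$ also suffices. At the start
of a descent, compute the distances from $c_1$ to all locations. In a step with center $c$ and set
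$P$, fix $q_0\in P$ and write $m=m(c,P)$. Up to a term independent of $q$,
\[
\norm{q-c}^2=\norm{q-c_1}^2-2\ip{q-q_0}{c-c_1}.
\]
Here $\norm{q-q_0}\le2m$ and $\norm{c-c_1}\le D$. Use probes with origin $q_0$ in the direction of
$c-c_1$. A median of means of $\tO(1+D^2/\xi^2)=\tO(1/\eps)$ probes estimates the inner product within
$m\xi/4$, except with probability $\eps^2/n$. The point $p$ with the largest estimated distance then
has $m^2-\norm{p-c}^2\le m\xi$, so $\norm{p-c}\ge m-\xi$. With probability $0.99$ all these estimates
are accurate. The run then agrees with one in which wrong answers are replaced by exact ones, and
Theorem~\ref{thm:outer}a) applies to the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseblower}]
The second instance of Theorem~\ref{thm:lower} with singleton sets is a pSEB instance in which only
$X_1$ is present. It gives $\Omega(d\eps^{-3/2})$.

For the other terms, each of $n'$ random points has $S$ slots of its own and selects one uniformly.
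Let $\phi_i$ be its occupied fraction. Then $\phi=1-\prod_i(1-\phi_i)$ is the probability that some
selected slot is occupied. Given $\phi_0\in[0.5,0.6]$ and a small $g$, choose $\pi$ and $\pi'$ so that
$\E\phi$ equals $\phi_0-2g$ and $\phi_0+2g$, respectively. Then $\pi=\Theta(1/n')$,
$\pi'-\pi=O(g/n')$ and $\pi'\le2/3$. Independent variables $A,A'\in[0,1]$ satisfy
$\Var(AA')\le\Var A+\Var A'$, so $\Var\phi=O(1/S)$. For $S=\lceil C/g^2\rceil$, we have
$|\phi-\E\phi|\le g$ with probability $0.99$. By Lemma~\ref{lem:slots}, distinguishing
$\phi\le\phi_0-g$ from $\phi\ge\phi_0+g$ requires $\Omega(Bn'/g^2)$ reads. Unused locations get
probability zero. As before, symmetry lets us consider only centers $(t,0)$.

\emph{The term $n\eps^{-2}$.} Let $n'=n$, $B=1$, $\phi_0=1/2$ and $g=3\eps$. A slot is the location
$(3,0)$ if occupied, and $(-1,0)$ otherwise. The cost on $[0,1]$ is \eqref{eq:line}, so a
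$(1+\eps)$-approximation decides the case.

\emph{The term $dn\eps^{-4/3}$.} We may assume $n,d\ge2$, since otherwise another term dominates. Let
$\omega=\eps^{1/3}$, $n'=n-1$, $B=d-1$ and $g=10\omega^2$. The point $X_n$ is always $(-1,0)$. Non-zero
cells have value $2\sqrt\omega$. A slot with content $y$ stands for the two equally likely locations
$(1,\pm y)$. For $t\in[0,\omega]$ we have $(1-t)^2\le(1+t)^2\le(1-t)^2+4\omega$. The cost there is
\[
(1-\phi)(1+t)+\phi\sqrt{(1-t)^2+4\omega},
\]
so $f^*\le2$. The slope is $1-\phi(1+\chi(t))$ with $\chi(t)=(1-t)/\sqrt{(1-t)^2+4\omega}$. On this
interval $|\chi'|\le4\omega$, so $\chi$ varies by at most $4\omega^2$. Take $\phi_0=1/(1+\chi(0))$.
The slope is then at least $6\omega^2$ if $\phi\le\phi_0-g$, and at most $-6\omega^2$ if
$\phi\ge\phi_0+g$. By convexity, a center on the wrong side of $\omega/2$ has excess cost at least
$3\omega^3>\eps f^*$. So $\Omega(dn\omega^{-4})=\Omega(dn\eps^{-4/3})$ reads are needed. This
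proves~a).

The last construction uses $O(\eps^{-4/3})$ locations per point. If fewer are available, apply it with
a larger error parameter $\eps'=\Theta(z^{-3/4})$. This proves b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For a center $y$, let $e(y,P)=\max_{q\in P}|\ip{q-y}{c-y}|/\norm{q-y}$, with $0/0=0$. The identity
$\norm{q-c}^2=\norm{q-y}^2+\norm{c-y}^2-2\ip{q-y}{c-y}$ gives
\begin{equation}\label{eq:proxy}
\Big|\sqrt{m(y,P)^2+\norm{c-y}^2}-m(c,P)\Big|\le2e(y,P).
\end{equation}
Let $J=\lceil\log_2(1/\eps)\rceil$ and $y_0=0$. For $i<2^J$, draw a set $P$ and take a point $q$
attaining $e(y_i,P)$. Let $y_{i+1}$ be the point closest to $c$ in the affine hull of $y_i$ and $q$.
Then $\norm{c-y_{i+1}}^2=\norm{c-y_i}^2-e(y_i,P)^2$. Hence $\sum_i\E\,e(y_i,P)^2\le40^2$, where $P$ is
independent of $y_i$. The vector $y_i$ has $O(i+1)$ terms. The construction, including the norms of
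$y_i$ and $c-y_i$, takes $\tO(n\eps^{-2})$ operations.

For a fresh set $P$ and $0\le j<J$, let $S_j=\sqrt{m(y_i,P)^2+\norm{c-y_i}^2}$ with $i<2^j$ uniformly
random. Put $S_{-1}=m(0,P)$ and $S_J=m(c,P)$. By \eqref{eq:proxy} and $\norm c\le40$, we have
$\E(S_j-S_J)^2=O(2^{-j})$ for all $j$. For $j=0,\dots,J$, take the mean of
$\lceil CJ2^{-j}\eps^{-2}\rceil$ independent samples of $S_j-S_{j-1}$, and add these means. Given the
$y_i$, the sum is an unbiased estimate of $f(c)-f(0)$. Averaged over the $y_i$, its variance is
$O(\eps^2/C)$, so Chebyshev's inequality applies. A sample at level $j$ takes $\tO(n2^j)$ operations,
which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:svdd}]
Run Lemma~\ref{lem:scale} and Algorithm~\ref{alg:outer} in the span of the feature vectors, translated
by $c_0$. As the first axis, take the line through $c_0$ and a different sampled point, which exists
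if $r>0$. Each descent step introduces at most one new feature vector, so there are $\tO(1/\eps)$ of
them. Only $O(1)$ vectors are stored at any time. For each we keep its coefficients and its inner
products with all feature vectors introduced so far.

A linear combination, an inner product, a distance to a new point, and the update for a new feature
vector then take $\tO(1/\eps)$ operations each. So all descents take $\tO(n\eps^{-2})$ operations.
Applying Lemma~\ref{lem:kernel} to $a$, $b$ and $o$ estimates $\Gamma$ and $\lambda$ within $\eps/10$
with probability $0.85$. We lower the failure probability to $L^{-3}$ by taking medians. Then
Theorem~\ref{thm:outer}a) gives the upper bound.

For the lower bound, take $d=1$ and the linear kernel. An algorithm with $Q$ operations touches $O(Q)$
locations, including those in its output. It thus yields a pSEB algorithm that reads $O(Q)$
coordinates, and Theorem~\ref{thm:pseblower}a) gives $Q=\Omega(n\eps^{-2})$.
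\end{proof}

\end{document}
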